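\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\agentSet}{\mathcal{N}}
\newcommand{\objSet}{\mathcal{O}}

\title{Almost Group Envy-free Allocations of Indivisible\\ Goods and Chores Need Not Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods and chores among agents with additive utilities. Aziz and Rey asked whether there is always an allocation that is group envy-free up to one item (GEF1). We show that the answer is no, and that no constant number of items is enough. We then determine how many items are needed. Suppose that a group may claim the bundles of at most $d$ outsiders. Envy can always be avoided if each member disregards $d$ goods and one chore, and it cannot always be avoided if each member disregards $d-1$ goods and any fixed number of chores. With $n$ agents, the number of goods needed in the worst case lies between $n/3-O(1)$ and $n/2$. When there are only chores, a GEF1 allocation always exists.
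\end{abstract}

\section{Introduction}

A central aim of fair division is to share items so that nobody would rather have the bundle of someone else. This requirement, envy-freeness, looks at two agents at a time. It can hold even though several agents, by pooling the bundles of several others and dividing them differently, could all be better off.

\emph{Group envy-freeness} \citep{BTD92} rules this out for groups of equal size. Like envy-freeness, it cannot be guaranteed when items are indivisible. For goods, \citet{CFSV19} showed that suitable ``up to one good'' relaxations are always attainable.

\citet{AR20} extended this approach to instances with both goods and chores through \emph{group envy-freeness up to one item (GEF1)}. Their existence theorems concern identical utilities and ternary symmetric utilities, and the main question they left open is whether GEF1 allocations exist for all additive utilities. In this paper we answer that question and identify the relaxation that can be guaranteed.

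\paragraph{Contributions}
Our main result is negative. For every $k\ge 1$ and every $n\ge 3k+8$, we construct an additive instance with $n$ agents in which every allocation is blocked by some group (Theorem~\ref{thm:lower}). Every member of the group is strictly better off, even after $k$ goods are deleted from her new bundle and any fixed number of chores from her old one. The agents agree on which items are goods and which are chores. In particular, GEF1 allocations need not exist for eleven agents.

We complement this with a matching positive result. Every additive instance has a fractionally Pareto-optimal allocation in which a group claiming the bundles of $d$ outsiders cannot block once each member disregards $d$ goods and one chore (Theorem~\ref{thm:upper}). If there are only chores, the allocation can be chosen to be GEF1.

Together the two results give an exact characterization in terms of $d$ (Theorem~\ref{thm:exact}). They also show that with $n$ agents the number of goods to be disregarded is $\Theta(n)$.

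The longer proofs are outlined in the text and written out in the appendix.

\section{Related Work}

Group envy-freeness was defined by \citet{BTD92} for divisible resources. \citet{CFSV19} obtained their relaxations for indivisible goods from local optima of the Nash welfare. \citet{AR20} introduced GEF1, gave algorithms for the two classes of utilities mentioned above, and proved that testing GEF1 is coNP-complete. They also gave counterexamples for non-additive utilities and for groups of different sizes. Our counterexample uses neither feature.

For individual agents with additive utilities, envy-freeness up to one item (EF1) is attainable with goods and chores \citep{ACIW22}. It is compatible with Pareto-optimality for goods \citep{CKM19}, and with fractional Pareto-optimality (fPO) both for goods \citep{BKV18} and for chores \citep{Mah25}. \citet{MS26} showed that EF1 and fPO can be incompatible when goods and chores are mixed. This does not settle the existence of GEF1 allocations, because GEF1 asks for efficiency only up to one item per agent.

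Several weaker forms of individual fairness are compatible with fPO for mixed items. These include introspective EF1 \citep{BV25}, envy-freeness up to one transfer \citep{LLTZ26}, and EF[1,1], which allows one deletion from each of the two bundles compared \citep{SHS23}. For EF[1,1] see \citet{Sha26}, who builds on \citet{CSV26} and also gives a price version for items that everyone likes or everyone dislikes.

Our positive result adapts the method of this line of work. Comparing bundles by price up to one item is due to \citet{BKV18}. Choosing welfare weights by a fixed-point argument is due to \citet{IM25}, and was combined with prices and forests of ties by \citet{Mah25} and \citet{BV25}. We also borrow from the latter the use of auxiliary goods. What we add on the positive side is the consequence for groups. Our counterexample is designed to behave like a market with negative budgets, a regime studied for divisible items by \citet{BMSY17}.

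\section{Preliminaries}

An instance consists of a set $\agentSet$ of $n$ agents, a set $\objSet$ of $m$ indivisible items, and an additive utility function $u_i\colon 2^{\objSet}\to\mathbb{R}$ for each agent $i$. An item $o$ is a good for $i$ if $u_i(o)\ge 0$ and a chore for $i$ if $u_i(o)\le 0$. The \emph{cost} of a chore for $i$ is $-u_i(o)$.

For $O\subseteq\objSet$ and $S\subseteq\agentSet$, let $\Pi(O,S)$ be the set of partitions of $O$ into bundles, possibly empty, indexed by $S$. An \emph{allocation} is an element $\pi$ of $\Pi(\objSet,\agentSet)$. We write $\pi_T=\bigcup_{j\in T}\pi_j$. The goods and the chores for $i$ in $\pi_i$ are denoted by $\pi_i^+$ and $\pi_i^-$.

A vector \emph{Pareto-dominates} another if it is at least as large in every coordinate and larger in one. An allocation is \emph{fractionally Pareto-optimal (fPO)} if its utility vector is not Pareto-dominated by that of any fractional allocation.

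Positive weights $w=(w_i)_{i\in\agentSet}$ define \emph{prices} $p(o)=\max_i w_iu_i(o)$, which we extend additively to bundles. An allocation is \emph{supported} by $w$ if $w_iu_i(o)=p(o)$ whenever $o\in\pi_i$. Such an allocation maximizes the weighted sum of utilities over all fractional allocations, so it is fPO.

\section{Relaxations of group envy-freeness}

A \emph{deviation} from an allocation $\pi$ is a triple $(S,T,\pi')$ with $S,T\subseteq\agentSet$, $|S|=|T|\ge1$ and $\pi'\in\Pi(\pi_T,S)$. Its \emph{reach} is $|T\setminus S|$, the number of outsiders whose bundles are claimed by $S$. The sets $T\setminus S$ and $S\setminus T$ are disjoint and have the same size, so the reach is at most $\lfloor n/2\rfloor$.

\begin{definition}[GEF1, \citealp{AR20}]\label{def:gef1}
An allocation $\pi$ is GEF1 if for every deviation $(S,T,\pi')$ there are sets $O_i\subseteq\pi_i^-\cup\pi_i'^+$ with $|O_i|\le1$ such that $(u_i(\pi_i'\setminus O_i))_{i\in S}$ does not Pareto-dominate $(u_i(\pi_i\setminus O_i))_{i\in S}$.
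\end{definition}

Read literally, this definition lets a group recruit members who gain nothing, and it then fails for an uninteresting reason.

\begin{example}
Take four agents and two goods, each worth $1$ to everyone. Let $S$ consist of two agents with empty bundles, and let $T$ consist of the other two. Give both goods to one member of $S$. After the deletions, the new utilities are at least $(1,0)$ and the old ones are $(0,0)$.
\end{example}

\citet{CFSV19} exclude members who receive nothing of value, and some convention of this kind is also needed for the existence theorems of \citet{AR20}. To make our negative result independent of the convention, we count a deviation only if \emph{every} member still gains strictly after the deletions.

\begin{definition}[Weak GEF$\lbrack g,h\rbrack$]
Let $g,h\ge0$ be integers. A deviation $(S,T,\pi')$ from $\pi$ is \emph{$(g,h)$-blocking} if
\[
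u_i(\pi_i'\setminus G)>u_i(\pi_i\setminus C)
\]
for every $i\in S$, every $G\subseteq\pi_i'^+$ with $|G|\le g$, and every $C\subseteq\pi_i^-$ with $|C|\le h$. An allocation is \emph{weakly GEF$[g,h]$} if it has no $(g,h)$-blocking deviation.
\end{definition}

The requirement becomes weaker as $g$ or $h$ grows. In a $(1,1)$-blocking deviation, $u_i(\pi_i'\setminus O_i)>u_i(\pi_i\setminus O_i)$ holds for every member and every choice of $O_i$ in Definition~\ref{def:gef1}. Hence GEF1 implies weak GEF$[1,1]$, whether or not indifferent members are excluded.

\section{Supporting Prices for Groups}

In this section we prove the positive result in two steps. We first find prices under which every bundle is within one of its own items of a common level. We then sum these price comparisons over a group.

Call an instance \emph{regular} if no item has positive utility for anyone, or if at least $n$ items have positive utility for everyone.

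\begin{lemma}\label{lem:level}
For every regular instance there are positive weights $w$, an allocation $\pi$ supported by $w$, a real number $B$, and sets $D_i\subseteq\pi_i$ with $|D_i|\le1$, such that for every agent $i$ the number $B$ lies weakly between $p(\pi_i)$ and $p(\pi_i\setminus D_i)$.
\end{lemma}

\begin{proof}[Sketch of the proof]
We charge an agent for an item only when she outbids everyone else, and phase the charge in continuously. Brouwer's theorem gives weights at which all total charges equal some $B$. For generic utilities the ties form a forest, which we round from the roots downwards. See Appendix~\ref{app:level}.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $w$ and $\pi$ be as in Lemma~\ref{lem:level}, and let $(S,T,\pi')$ be a deviation of reach $d$. There are sets $G_i\subseteq\pi_i'^+$, containing at most $d$ items in total and only items of positive price, and sets $C_i\subseteq\pi_i^-\setminus\pi_i'$ with $|C_i|\le1$, such that
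\[
\sum_{i\in S}w_iu_i(\pi_i'\setminus G_i)\le\sum_{i\in S}w_iu_i(\pi_i\setminus C_i).
\]
\end{lemma}

\begin{proof}
Let $D$ be the union of the sets $D_j$ with $j\in T\setminus S$ and $p(D_j)>0$, and let $G_i=D\cap\pi_i'^+$. Put $C_i=D_i$ if $i\in S\setminus T$ and $p(D_i)<0$, and $C_i=\emptyset$ otherwise. By Lemma~\ref{lem:level}, we have $p(\pi_j\setminus D)\le B$ for $j\in T\setminus S$, and $p(\pi_i\setminus C_i)\ge B$ for $i\in S\setminus T$.

The items of $D$ that remain in $\pi_i'\setminus G_i$ have negative utility for $i$. Hence $w_iu_i(\pi_i'\setminus G_i)\le p(\pi_i'\setminus D)$, and
\[
\sum_{i\in S}w_iu_i(\pi_i'\setminus G_i)\le p(\pi_T\setminus D)\le p(\pi_{S\cap T})+dB\le\sum_{i\in S}p(\pi_i\setminus C_i).
\]
Since $\pi$ is supported by $w$, the last sum equals $\sum_{i\in S}w_iu_i(\pi_i\setminus C_i)$.
\end{proof}

\begin{theorem}\label{thm:upper}
Every instance has an fPO allocation in which, for every $d\ge0$, no deviation of reach $d$ is $(d,1)$-blocking. Every instance with only chores has an allocation that is GEF1 and fPO.
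\end{theorem}

\begin{proof}
Add $n$ auxiliary goods, each worth $\eta>0$ to everyone. The new instance is regular. As there are finitely many allocations, Lemma~\ref{lem:level} gives the same allocation $\tilde\pi$ for a sequence of values $\eta\to0$. Let $\pi$ be its restriction to the original items. It is supported by positive weights, so it is fPO.

Suppose that a deviation $(S,T,\pi')$ from $\pi$ of reach $d$ is $(d,1)$-blocking. Give the auxiliary goods in $\tilde\pi_T$ to any member of $S$. For small $\eta$ the finitely many strict inequalities persist, so we obtain a $(d,1)$-blocking deviation from $\tilde\pi$. This contradicts Lemma~\ref{lem:sum}.

An instance with only chores is already regular, and no price is positive. Lemma~\ref{lem:sum} then has $G_i=\emptyset$, and the sets $O_i=C_i$ satisfy Definition~\ref{def:gef1}.
\end{proof}

The statement for chores holds for the literal definition of GEF1. Its proof uses only price envy-freeness up to one chore, the property established by \citet{Mah25}.

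\section{Non-existence of GEF1 allocations}\label{sec:lower}

In this section we show that the $d$ goods in Theorem~\ref{thm:upper} are all needed. We first work with a \emph{hybrid instance}, in which only a few goods, called \emph{prizes}, are indivisible. At the end we cut the divisible items into small pieces.

\subsection{The hybrid instance}

Fix $k\ge1$ and $n\ge3k+8$, and let $K=k+1$. The agents are:
\begin{itemize}[nosep]
\item two \emph{bankers} $b,b'$, two \emph{regulators} $z,z'$, and a \emph{collector} $c$;
\item $K$ \emph{teams}, where team $\ell$ consists of a \emph{buyer} $a_\ell$ and two \emph{traders} $t_\ell,t_\ell'$;
\item $n-3k-8$ further agents, who play no role.
\end{itemize}
Agents other than bankers and regulators are called \emph{ordinary}. We use the constants
\[
\rho=2000K,\qquad V=2K\rho,\qquad M=4n(V+4),\qquad W=2^VM,
\]
an integer $L$ with $2^L>640W$, and
\[
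P=n(V+4M)+\rho,\qquad \Gamma=P+64KW,\qquad \Omega=2n(\Gamma+V),\qquad J=\Omega+64KL+9.
\]
The table lists the items and their utilities per unit. There are $\ell$-tools and an $\ell$-chore for each team $\ell$. Everything except the prizes is divisible.

\begin{center}
\small
\begin{tabular}{lcclc}
\toprule
Item & Units & Bankers & Special utilities & All others\\
\midrule
Prize & $2k+1$ & $0$ & $200$ for buyers, $\rho$ for $c$ & $0$\\
Cash & $\Omega$ & $1$ & & $0$\\
$\ell$-tool of type $j\in\{1,\dots,L\}$ & $64\cdot2^{-j}$ & $2^j$ & $1$ for $t_\ell$ and $t_\ell'$ & $0$\\
\midrule
Plain chore & $P$ & $-1$ & & $-1$\\
$\ell$-chore & $64$ & $-W$ & $-1$ for team $\ell$ & $-W$\\
Regulated chore of type $j\in\{1,\dots,J\}$ & $1$ & $-1$ & $-2^{-j}$ for regulators & $-M$\\
\bottomrule
\end{tabular}
\end{center}

In this section, ``goods'' and ``chores'' refer to the upper and lower halves of the table. The \emph{standard value} of a good and the \emph{standard cost} of a chore are its value and cost for a banker. Each type of $\ell$-tool has total standard value $64$. The chores that are not regulated have total standard cost $\Gamma$. All goods together are worth at most $V$ to an ordinary agent.

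A deviation in the hybrid instance \emph{blocks} if every member of $S$ strictly prefers her new bundle to her old one after $k$ prizes are deleted from the new bundle (all of them, if it has fewer). An allocation is \emph{stable} if no deviation of reach at most $k+1$ blocks.

We will prove that no allocation is stable. The idea is that a team cannot carry its chore unless its buyer holds a prize. In return for the prize the buyer does very little work, because any further work would release cheap tools that the traders could exploit. The collector can then take $k+1$ prizes at once, and the one that is not deleted compensates everybody else.

\subsection{The structure of stable allocations}

Suppose that $\pi$ is stable. Deviations with $|S|=1$ show that each agent likes her own bundle at least as much as the divisible part of any other bundle. We refer to this as \emph{no envy}. In particular the two bankers have a common utility $-\beta$, the two regulators a common utility $-\gamma$, and the traders of team $\ell$ a common utility $-y_\ell$. Let $s_\ell$ be the number of units of $\ell$-tools held by $t_\ell$ and $t_\ell'$ together. The chores of these two traders then cost them $s_\ell+2y_\ell$ in total.

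We use two conventions when describing deviations. If both agents of one of these pairs are in $S$, they split their divisible items equally, so only the sum of their utilities matters. Unless stated otherwise, divisible items of agents in $S\cap T$ stay with their owners, and prizes go to a member who values them at $0$.

The first lemma says that the regulators keep the burdens at a constant scale, however large $k$ is.

\begin{lemma}\label{lem:scale}
The following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item Every bundle contains a positive amount of chores. An agent who is neither a buyer nor the collector holds no cash or tools that she values at $0$.
\item The regulators hold no chores other than regulated ones.
\item Every banker and every ordinary agent has utility at least $-4$. The bankers together hold at least $\rho$ units of the plain chore.
\item The bankers together hold a portion of chores that has standard cost $1/10$ and costs $z$ less than $\gamma$.
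\end{enumerate}
\end{lemma}

\begin{proof}[Sketch of the proof]
The costs of regulated chores for a regulator form a geometric sequence. Whatever $\gamma$ is, one regulator can therefore take over the work of both if at most four units are handed to someone else. This bounds the other agents' burdens. Conversely, a type whose unit cost is comparable to $\gamma$ must be largely held outside the regulators, and it is too costly for ordinary agents. See Appendix~\ref{app:scale}.
\end{proof}

By (c), the chores of an ordinary agent cost her at most $V+4$. We now turn to the teams.

\begin{lemma}\label{lem:team}
The following hold for every team $\ell$.
\begin{enumerate}[label=(\alph*),nosep]
\item $y_\ell>64\cdot2^{-L}$.
\item The $\ell$-tools held by the bankers whose types $j$ satisfy $2^j\le1/(16y_\ell)$ have total standard value at most $1/16$.
\item The traders $t_\ell,t_\ell'$ together hold at least $s_\ell$ units of the $\ell$-chore.
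\end{enumerate}
\end{lemma}

\begin{proof}[Sketch of the proof]
If (a) or (b) fails, one trader can take both traders' bundles and be compensated cheaply by the bankers. A regulator fills the vacant place in the group and repays the bankers. If (c) fails, the traders and the bankers have a mutually profitable exchange. See Appendix~\ref{app:team}.
\end{proof}

\begin{lemma}\label{lem:noprize}
Suppose that $a_\ell$ holds no prize. Then the standard value of the $\ell$-tools held by $t_\ell,t_\ell'$, plus the standard cost of the $\ell$-chore held by the bankers, is at least $64V$.
\end{lemma}

\begin{proof}[Sketch of the proof]
Otherwise the buyer's burden is comparable to the amount of tools that the traders do not hold. She can give up her bundle and take over some of the traders' chores instead. This releases tools worth enough for one banker to take over the work of both. See Appendix~\ref{app:noprize}.
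\end{proof}

\begin{lemma}\label{lem:buyers}
The buyers together hold at least $k+1$ prizes.
\end{lemma}

\begin{proof}
Suppose not. Then some buyer $a_\ell$ holds no prize, and the agents who are not buyers hold at least $k+1$ prizes. Let $T$ be the set of all these agents and let $S=(T\setminus\{c\})\cup\{a_\ell\}$. The reach is $1$.

The buyer takes all prizes in $\pi_T$, all chores of $t_\ell,t_\ell'$, and the bankers' share of the $\ell$-chore. She has the same costs as her traders, so these chores cost her at most $(s_\ell+2y_\ell)+64\le136$. After $k$ prizes are deleted her utility is at least $200-136>0$, whereas it was at most $0$ in $\pi$.

The two traders take nothing, which they prefer since $y_\ell>0$. The bankers take the traders' divisible goods and all divisible items of $c$. The chores of $c$ have standard cost at most their cost for $c$, which is at most $V+4$. By Lemma~\ref{lem:noprize} the bankers gain at least $64V-(V+4)>0$.

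Every remaining member of $S$ values prizes at $0$ and holds some chores. She passes a positive amount of them to the bankers, small enough that the bankers still gain. This deviation blocks, a contradiction.
\end{proof}

\begin{lemma}\label{lem:unstable}
The hybrid instance has no stable allocation.
\end{lemma}

\begin{proof}
Suppose that $\pi$ is stable, and let
\[
T=\{a_1,\dots,a_K,c,b,b'\},\qquad S=\{t_1,\dots,t_K,c,b,b'\}.
\]
The reach is $k+1$. We divide $\pi_T$ so that every member of $S$ gains.

\emph{The traders.} Let $j_\ell$ be the least integer with $64\cdot2^{-j_\ell}<y_\ell$. Since $64\cdot 2^{-L}<y_\ell\le4$, we have $1\le j_\ell\le L$, and minimality gives $2^{j_\ell}\le128/y_\ell$. Trader $t_\ell$ takes the $\ell$-chore held by $a_\ell$ and all $\ell$-tools of types at most $j_\ell$ in $\pi_T$.

By Lemma~\ref{lem:team}(c) she gets at most $64-s_\ell$ units of the chore. By Lemma~\ref{lem:scale}(a), the only $\ell$-tools outside $\pi_T$ are the $s_\ell$ units held by $t_\ell,t_\ell'$. Her new utility is therefore at least
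\[
\bigl(64(1-2^{-j_\ell})-s_\ell\bigr)-(64-s_\ell)=-64\cdot2^{-j_\ell}>-y_\ell .
\]

\emph{The bankers.} They lose $\ell$-tools of two kinds. Those with $2^j\le1/(16y_\ell)$ have standard value at most $1/16$, by Lemma~\ref{lem:team}(b). The others have $1/(16y_\ell)<2^j\le128/y_\ell$. The endpoints have ratio $2^{11}$, so there are at most $11$ such types, each of standard value $64$. In total the bankers lose less than $705K$. They pass $705K$ units of the plain chore to $c$, which is possible by Lemma~\ref{lem:scale}(c). Hence they gain.

\emph{The collector.} She keeps her own prizes and chores, and takes everything that remains of the buyers' bundles. The remaining chores of $a_\ell$ have the same cost for $c$ as for $a_\ell$. Since each buyer has utility at least $-4$, these chores cost at most $200(2k+1)+4K\le404K$ in total. By Lemma~\ref{lem:buyers} she receives at least $k+1$ new prizes. After $k$ prizes are deleted, her gain is at least $\rho-705K-404K>0$.

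The deviation blocks, which contradicts stability.
\end{proof}

\subsection{Indivisible items}

\begin{theorem}\label{thm:lower}
Let $k\ge1$, $h\ge0$ and $n\ge3k+8$. There is an additive instance with $n$ agents in which every allocation has a $(k,h)$-blocking deviation of reach at most $k+1$. Every item of this instance has nonnegative utility for all agents or negative utility for all agents.
\end{theorem}

\begin{proof}
Let $I_q$ be obtained from the hybrid instance by cutting each divisible item into $q$ equal indivisible pieces. Suppose that every $I_q$ has an allocation $\pi^q$ without such a deviation. Along a subsequence, the assignment of the prizes is constant and the amounts held by each agent converge. The limit $\pi$ is an allocation of the hybrid instance. By Lemma~\ref{lem:unstable}, it is blocked by a deviation $(S,T,\pi')$ of reach at most $k+1$.

The amount of each divisible item in $\pi^q_T$ converges to its amount in $\pi_T$. We can therefore divide $\pi_T^q$ among $S$ with the prizes placed as in $\pi'$, and with all other amounts converging to those in $\pi'$.

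Deleting $k$ goods from a new bundle removes at most $k$ prizes and at most $k$ pieces. Deleting $h$ chores from an old bundle changes its utility by at most that of $h$ pieces. The utility of a piece tends to $0$. For large $q$ in the subsequence the deviation is thus $(k,h)$-blocking, a contradiction.
\end{proof}

Taking $k=h=1$ answers the question of \citet{AR20}.

\begin{corollary}
For every $n\ge11$ there is an additive instance with $n$ agents in which no allocation is weakly GEF$[1,1]$, and hence none is GEF1.
\end{corollary}

Theorem~\ref{thm:lower} involves finitely many strict inequalities. It therefore survives small perturbations of the utilities, and in particular all goods can be given strictly positive utility. Combining it with Theorem~\ref{thm:upper} gives the following characterization.

\begin{theorem}\label{thm:exact}
Let $d\ge1$ and $g,h\ge0$. Every additive instance has an allocation with no $(g,h)$-blocking deviation of reach at most $d$ if and only if $g\ge d$ and $h\ge1$.

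Moreover, let $g(n)$ be the least $g$ such that every additive instance with $n$ agents has a weakly GEF$[g,1]$ allocation. For $n\ge11$,
\[
\left\lfloor\frac{n-5}{3}\right\rfloor\le g(n)\le\left\lfloor\frac n2\right\rfloor .
\]
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorem~\ref{thm:upper}. If $g=0$, two agents and one good of utility $1$ give a counterexample. If $h=0$, so do two agents and one chore of utility $-1$. If $1\le g<d$, apply Theorem~\ref{thm:lower} with $k=g$.

The upper bound on $g(n)$ holds because the reach never exceeds $\lfloor n/2\rfloor$. The lower bound is Theorem~\ref{thm:lower} with $k=\lfloor(n-8)/3\rfloor$.
\end{proof}

\section{Conclusions}

Group envy-freeness up to one item, which can be achieved for chores and, in a suitable form, for goods, cannot be achieved when the two are mixed. The relaxation that can be guaranteed disregards one good for each outsider whose bundle is claimed, together with one chore, and neither number can be lowered.

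Some questions remain open. Our bounds are exact in terms of the reach, but in terms of the number of agents they differ by a factor of about $3/2$. Weak GEF$[1,1]$ is always attainable for three agents and can fail for eleven, and we do not know where the threshold lies. Our counterexample also uses a very large number of items, which we have not tried to reduce. A small counterexample would help to show how often the obstruction matters in practice.

\begin{thebibliography}{99}

\bibitem[Aziz et~al.(2022)]{ACIW22}
H.~Aziz, I.~Caragiannis, A.~Igarashi, and T.~Walsh.
Fair allocation of indivisible goods and chores.
\emph{Autonomous Agents and Multi-Agent Systems}, 36, 2022.

\bibitem[Aziz and Rey(2020)]{AR20}
H.~Aziz and S.~Rey.
Almost group envy-free allocation of indivisible goods and chores.
In \emph{Proc.\ IJCAI}, pages 39--45, 2020. arXiv:1907.09279.

\bibitem[Barman et~al.(2018)]{BKV18}
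S.~Barman, S.~K. Krishnamurthy, and R.~Vaish.
Finding fair and efficient allocations.
In \emph{Proc.\ ACM EC}, 2018.

\bibitem[Barman and Verma(2025)]{BV25}
S.~Barman and P.~Verma.
Introspectively envy-free and efficient allocation of indivisible mixed manna.
arXiv:2509.18673, 2025.

\bibitem[Berliant et~al.(1992)]{BTD92}
M.~Berliant, W.~Thomson, and K.~Dunz.
On the fair division of a heterogeneous commodity.
\emph{Journal of Mathematical Economics}, 21, 1992.

\bibitem[Bogomolnaia et~al.(2017)]{BMSY17}
A.~Bogomolnaia, H.~Moulin, F.~Sandomirskiy, and E.~Yanovskaya.
Competitive division of a mixed manna.
\emph{Econometrica}, 85, 2017.

\bibitem[Caragiannis et~al.(2019)]{CKM19}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang.
The unreasonable fairness of maximum Nash welfare.
\emph{ACM Transactions on Economics and Computation}, 7, 2019.

\bibitem[Conitzer et~al.(2019)]{CFSV19}
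V.~Conitzer, R.~Freeman, N.~Shah, and J.~Wortman Vaughan.
Group fairness for the allocation of indivisible goods.
In \emph{Proc.\ AAAI}, 2019.

\bibitem[Cookson et~al.(2026)]{CSV26}
B.~Cookson, N.~Shah, and P.~Verma.
Fair and efficient balanced allocations for additive valuations.
arXiv:2608.06325, 2026.

\bibitem[Igarashi and Meunier(2025)]{IM25}
A.~Igarashi and F.~Meunier.
Fair and efficient allocation of indivisible items under category constraints.
arXiv:2503.20260, 2025.

\bibitem[Lin et~al.(2026)]{LLTZ26}
Z.~Lin, S.~Liu, B.~Tao, and S.~Zhou.
Almost envy-freeness for additive mixed manna with entitlements: Deterministic and randomized guarantees.
arXiv:2609.02724, 2026.

\bibitem[Mackenzie and Suzuki(2026)]{MS26}
S.~Mackenzie and M.~Suzuki.
When one good is not enough: EF1 and Pareto optimality are not compatible for submodular valuations.
arXiv:2607.17811, 2026.

\bibitem[Mahara(2025)]{Mah25}
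R.~Mahara.
Existence of fair and efficient allocation of indivisible chores.
arXiv:2507.09544, 2025.

\bibitem[Shah(2026)]{Sha26}
N.~Shah.
Computing fair and efficient allocations of indivisible chores is PPAD-complete.
arXiv:2612.40895, 2026.

\bibitem[Shoshan et~al.(2023)]{SHS23}
H.~Shoshan, N.~Hazon, and E.~Segal-Halevi.
Efficient nearly-fair division with capacity constraints.
In \emph{Proc.\ AAMAS}, 2023.

\end{thebibliography}

\appendix

\section{Supporting Prices for Groups}

\subsection{Proof of Lemma~\ref{lem:level}}\label{app:level}

An item whose largest utility is $0$ has price $0$ for all weights. We give it to an agent who values it at $0$ and set it aside. We may then assume that $n\ge2$, that $m\ge1$, and that all prices are nonzero. Rescale the utilities so that the nonzero ones have absolute values in an open interval $(1,U)$, and put $\delta=1/(2mU^2)$. We will find $w\in[\delta,1]^n$. Call $w_iu_i(o)$ the \emph{bid} of $i$ for $o$.

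\paragraph{Generic utilities.}
Call the utilities \emph{generic} if
\[
\prod_{e=1}^{r}u_{i_e}(o_e)\ne\prod_{e=1}^{r}u_{i_{e+1}}(o_e)
\]
for every cycle $i_1,o_1,\dots,i_r,o_r,i_{r+1}=i_1$ in the bipartite graph of agent--item pairs with nonzero utility. For generic utilities and positive weights, the graph that joins each item to its highest bidders is a forest.

Our utilities are a limit of generic ones with the same signs and the same $U$. Suppose the lemma holds for these with $w\in[\delta,1]^n$. Along a subsequence, $\pi$ and the sets $D_i$ are constant, while $w$ and $B$ converge. The conclusion passes to the limit. We may therefore assume that the utilities are generic.

\paragraph{Equal charges.}
For $\varepsilon>0$ and $w\in[\delta,1]^n$, define shares and charges by
\[
\sigma_{io}=\min\Bigl\{1,\ \tfrac1\varepsilon\max\bigl\{0,\ w_iu_i(o)-\max_{j\ne i}w_ju_j(o)\bigr\}\Bigr\},
\qquad f_i=\sum_o\sigma_{io}\,p(o).
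\]
Let $\bar f$ be the average of the $f_i$. The map that replaces each $w_i$ by the point of $[\delta,1]$ nearest to $w_i+\bar f-f_i$ is continuous, so it has a fixed point. Let $\varepsilon\to0$ along a sequence on which these fixed points and their shares converge. In the limit:
\begin{enumerate}[label=(\roman*),nosep]
\item at most one agent has a positive share in each item, and she is a highest bidder;
\item a unique highest bidder has share $1$;
\item $f_i>\bar f$ implies $w_i=\delta$, and $f_i<\bar f$ implies $w_i=1$.
\end{enumerate}

We claim that all $f_i$ are equal. Otherwise there are agents $i,j$ with $f_i<\bar f<f_j$, and thus $w_i=1$ and $w_j=\delta$. An agent of weight at least $1/U$ has no share in an item of negative price, since her bid is below $-1/U$ while the bid of $j$ is above $-\delta U\ge-1/U$.

If no utility is positive, this gives $f_i=0\ge f_j$, a contradiction. Otherwise at least $n$ items have positive utility for everyone. A forest on $n$ agents has at most $n-1$ items of degree at least two, so one of these items has a unique highest bidder $i^*$. Her bid is at least that of $i$, which exceeds $1$. Hence $w_{i^*}>1/U>\delta$ and $f_{i^*}>1$. But (iii) gives $f_{i^*}\le\bar f<f_j\le\delta mU<1$, again a contradiction. Let $B$ be the common value of the $f_i$.

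\paragraph{Rounding.}
Root every tree of the forest at an agent, and process the agents from the roots downwards. We maintain the following invariant. When agent $i$ is processed, her parent item $e$, if she has one, has already been assigned, and it has been assigned to her if $\sigma_{ie}>0$.

Agent $i$ first takes all her child items that are leaves, in which she has share $1$. Call her other child items \emph{optional} if she has a positive share in them. If the price of her bundle is now $B$, set $D_i=\emptyset$.

If the price is below $B$, she takes optional items of positive price, one at a time, until the price is at least $B$. If this happens, let $D_i$ consist of the last item taken. If it never happens, her final bundle satisfies
\[
p(\pi_i)<B=\sum_o\sigma_{io}\,p(o)\le p(\pi_i\setminus\{e\})+\sigma_{ie}\,p(e),
\]
where $e$ is omitted if $i$ is a root. By the invariant, this is possible only if $e\in\pi_i$ and $p(e)<0$. Then $p(\pi_i)<B\le p(\pi_i\setminus\{e\})$, and we set $D_i=\{e\}$. The case of a price above $B$ is symmetric, with optional items of negative price.

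Each child item that $i$ does not take is not a leaf. We give it to one of its child agents, choosing the one with a positive share if there is one. By (i), no other agent has a positive share in a child item that $i$ takes, so the invariant is maintained. Every item goes to a highest bidder, and hence the allocation is supported by $w$. \qed

\section{Non-existence of GEF1 allocations}

Throughout, $\pi$ is a stable allocation of the hybrid instance, and we use the conventions of Section~\ref{sec:lower}. All deviations in this section have reach at most $1$.

\subsection{Proof of Lemma~\ref{lem:scale}}\label{app:scale}

\paragraph{Part (a).}
Regulators value every good at $0$, so $\gamma\ge0$. Suppose that $\gamma=0$. Then the regulators hold no chores, and by no envy every agent has nonnegative utility. The bankers thus hold at most $\Omega+64KL$ units of regulated chores, and the ordinary agents at most $nV/M<1/4$ units. This is less than the $J$ units that must be allocated. Hence $\gamma>0$. Since $z$ envies nobody, every bundle contains a positive amount of chores.

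Let $i$ be neither a buyer nor the collector, and suppose that she holds cash or tools that she values at $0$. Then she is not a banker. She can give these goods to $b$ together with a sufficiently small positive amount of her chores. Both agents gain, so this deviation with $S=T=\{i,b\}$ blocks. This proves (a).

We also note that $\beta\ge0$. Otherwise take $T=\{b,b'\}$ and $S=\{b,z\}$, give everything to $b$, and give nothing to $z$. Both would gain.

\paragraph{Part (b).}
Suppose that a regulator holds a chore that is not regulated. Its cost for her equals its standard cost. If a banker held a regulated chore, the regulator could give her a portion of standard cost $\varepsilon$ in exchange for $3\varepsilon/2$ units of the regulated chore. These units cost the regulator at most $3\varepsilon/4$, so both would gain. The bankers therefore hold no regulated chores.

It follows that the chores in $\pi_b$ cost any agent at most $\Gamma$. By no envy, every ordinary agent has utility at least $-\Gamma$, so she holds at most $\Gamma+V$ units of regulated chores. By (a), the regulators hold no cash. Thus
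\[
\sum_{i\notin\{z,z'\}}u_b(\pi_i)\ge\Omega-\Gamma-(n-4)(\Gamma+V)>0 .
\]
Some bundle has positive utility for $b$. This contradicts no envy, because $\beta\ge0$.

\paragraph{Part (c).}
The chores in $\pi_z\cup\pi_{z'}$ are regulated and cost a regulator $2\gamma$ in total. The types with $2^{-j}\le\gamma/2$ together cost her less than $\gamma$, as a finite geometric sum. The other types cost more than $\gamma/2$ per unit, so they make up at most $4$ units of $\pi_z\cup\pi_{z'}$.

Let $i$ be a banker or an ordinary agent, and take $T=\{z,z'\}$ and $S=\{z,i\}$. Give the chores of the second kind to $i$ and everything else to $z$. Then $z$ gains, so $i$ does not. This shows that $\beta\le4$, and that every ordinary agent has utility at least $-4M$.

Each ordinary agent therefore holds at most $V+4M$ units of the plain chore, and the regulators hold none. The bankers hold at least $P-n(V+4M)=\rho$ units.

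Finally, suppose that an ordinary agent $i$ has utility below $-4$. Take $T=\{b,b'\}$ and $S=\{b,i\}$. Give $i$ slightly more than $4$ units of the plain chore, and give everything else to $b$. Then $i$ gains, and the utility of $b$ exceeds $-2\beta+4\ge-\beta$. This deviation blocks, which completes the proof of (c).

\paragraph{Part (d).}
If $\gamma\ge1/8$, take $1/10$ of a unit of the plain chore. Assume from now on that $\gamma<1/8$.

By (c), the ordinary agents hold at most $n(V+4)/M=1/4$ units of regulated chores, and the bankers hold at most $\Omega+64KL+8=J-1$ units. The regulators hold at least $3/4$ of a unit, so $2\gamma\ge\frac34\cdot2^{-J}$. Since $2^{-J}\le8\gamma<1$, there is a type $j\in\{1,\dots,J\}$ with
\[
4\gamma<2^{-j}\le8\gamma .
\]
The regulators hold less than $1/2$ of a unit of this type, and the ordinary agents at most $1/4$. The bankers therefore hold at least $1/4$. A portion of $1/10$ of a unit has standard cost $1/10$, and it costs $z$ at most $8\gamma/10<\gamma$. \qed

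\subsection{Proof of Lemma~\ref{lem:team}}\label{app:team}

We drop the index $\ell$ from $t,t',y$ and $s$.

For (a) and (b), take $T=\{t,t',b,b'\}$ and $S=\{t,z,b,b'\}$. The regulator takes the portion from Lemma~\ref{lem:scale}(d). She gains, and the bankers gain $1/10$ in total. Trader $t$ takes $\pi_t\cup\pi_{t'}$, which has utility $-2y$ for her. Stability therefore implies:
\begin{quote}
$(*)$ No transfer between $t$ and the bankers raises the utility of $t$ by more than $y$ while costing the bankers less than $1/10$.
\end{quote}

\paragraph{Part (a).}
Suppose that $y\le64\cdot2^{-L}$, so that $y<1/(10W)$. The chores in $\pi_t\cup\pi_{t'}$ cost $t$ a total of $s+2y$. This total is positive by Lemma~\ref{lem:scale}(a), so it exceeds $\max\{y,0\}$. She can thus pass to the bankers a portion whose cost for her lies strictly between $\max\{y,0\}$ and $1/(10W)$. The standard cost of any chore is at most $W$ times its cost for $t$. This contradicts $(*)$.

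\paragraph{Part (b).}
Suppose that the bankers hold more than $y$ units of $\ell$-tools with $2^j\le1/(16y)$. Slightly more than $y$ units of them have standard value below $1/10$, contradicting $(*)$. So they hold at most $y$ such units, of standard value at most $1/16$.

\paragraph{Part (c).}
We may assume that $s>0$. Suppose that the traders hold a chore other than the $\ell$-chore. Its standard cost is at most its cost for them. With $S=T=\{t,t',b,b'\}$, let them give the bankers a portion of this chore that costs them $3\varepsilon$, together with $2\varepsilon$ units of $\ell$-tools. The traders gain $\varepsilon$. The tools have standard value at least $4\varepsilon$, so the bankers gain as well, a contradiction.

The only chore held by the traders is therefore the $\ell$-chore, and they hold $s+2y\ge s$ units of it. \qed

\subsection{Proof of Lemma~\ref{lem:noprize}}\label{app:noprize}

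We again drop the index $\ell$. Suppose that the sum in the statement is less than $64V$, and let $x=64-s$.

The $\ell$-tools of types $1,\dots,V$ are those with the lowest standard value per unit. Together they have standard value $64V$ and amount to $64(1-2^{-V})$ units. The traders' tools have standard value below $64V$, so $x>64\cdot2^{-V}$.

We next bound the amount of the $\ell$-chore held outside the team. The regulators hold none. The bankers hold less than $64V/W\le2M/W$ units. The ordinary agents outside the team hold at most $n(V+4)/W\le M/W$ units. The total is at most $3M/W=3\cdot2^{-V}\le x/4$.

Let $\alpha=-u_a(\pi_a)$, so that $\alpha\le4$. Since $a$ holds no prize, $\alpha$ is the cost of her chores. The three members of the team have the same costs, and $t$ does not envy $a$, so $y\le\alpha$. The team holds at least $64-x/4$ units of the $\ell$-chore, and therefore
\[
64-\frac x4\le\alpha+s+2y\le3\alpha+64-x .
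\]
Thus $\alpha\ge x/4$, and in particular $x\le16$.

Let $j\ge1$ be the largest integer with $2^j\le32/x$. The $\ell$-tools of types at most $j$ amount to at most $64(1-2^{-j})\le64-2x$ units. The traders hold $64-x$ units in all. Hence they hold at least $x$ units whose standard value per unit exceeds $32/x$.

Now take $T=\{t,t',b,b'\}$ and $S=\{a,t,t',b\}$.
\begin{itemize}[nosep]
\item The buyer takes from the traders chores of cost $x/5$, which is possible since $s+2y\ge s\ge48$. She gains because $x/5<\alpha$.
\item The traders give up $x/6$ units of the valuable tools just found. In total they gain $x/5-x/6>0$.
\item Banker $b$ takes these tools and $\pi_b\cup\pi_{b'}$. Her utility exceeds $-2\beta+32/6$, which exceeds $-\beta$ because $\beta\le4$.
\end{itemize}
This deviation blocks, a contradiction. \qed

\end{document}
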